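\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{NN}[thm]{}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\om}{\omega}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\Cu}{\operatorname{Cu}}
\newcommand{\CA}{$C^*$-algebra}
\newcommand{\SCA}{$C^*$-subalgebra}

\title{The reduction theorem for simple exact $C^*$-algebras}
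\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the reduction theorem of Gong and Lin beyond amenable \CA s. A separable simple exact stably projectionless \CA\ with continuous scale in the UCT class is shown to have generalized tracial rank one if and only if it has stable rank one and strict comparison and all its traces are amenable. No tensor factor is needed. There is a parallel result for unital \CA s, and in real rank zero we obtain a characterization that does not use the UCT. An example shows that exactness cannot be omitted.
\end{abstract}

\section{Introduction}

In the Elliott program, a reduction theorem derives tracial approximation by concrete building blocks from abstract hypotheses. For stably projectionless \CA s the relevant class is the class $\cD$ of \cite{EGLN2}, which defines generalized tracial rank one. Gong and Lin proved that if $A$ is a separable simple stably projectionless amenable (that is, nuclear) \CA\ with continuous scale which satisfies the Universal Coefficient Theorem (UCT), then $A\otimes U\in\cD$ for every infinite dimensional UHF-algebra $U$ (Theorem 6.13 of \cite{GL}). The unital counterpart is in \cite{EGLN} and \cite{TWW}.

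For amenable algebras more is now known. By the isomorphism theorem of \cite{GL2} and the range theorem of \cite{GL}, $U$ may be replaced by the Jiang--Su algebra $\cZ$. By the solution of the Toms--Winter conjecture (\cite{OA}, \cite{EHSSTW}), $\cZ$-stability follows from strict comparison. Lin \cite{Lin2} has obtained a weaker kind of tracial approximation without the UCT. These results depend on amenability. In \cite{GL} it enters through finite nuclear dimension and an argument of Winter \cite{Wi}. However, tracial approximation implies neither amenability \cite{Da2} nor $\cZ$-stability \cite{NW}. For non-amenable algebras, the closest result we know is Brown's criterion for tracial rank zero, which concerns unital algebras of real rank zero with finitely many extremal traces (\cite{Br}; see also \cite{MA}).

In this paper we find necessary and sufficient conditions for exact \CA s (Theorem \ref{Tmain}).

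\begin{quote}\em
Let $A$ be a separable simple exact stably projectionless \CA\ with continuous scale which satisfies the UCT. Then $A\in\cD$ if and only if $A$ has stable rank one and strict comparison and every tracial state of $A$ is amenable.
\end{quote}

It follows that, for such $A$, each of the conditions $A\otimes\cZ\in\cD$ and $A\otimes U\in\cD$ is equivalent to the amenability of all traces (Corollary \ref{Cmain}). This contains the theorem of Gong and Lin. The trace condition holds whenever $A$ lies in an amenable \CA\ to which its traces extend. Non-amenable examples are the tensor products of the Razak--Jacelon algebra $\cW$ with Dadarlat's non-amenable simple monotracial subalgebras of UHF-algebras \cite{Da2}.

The same proof treats unital algebras. It also shows, without the UCT, that a unital separable simple exact \CA\ has tracial rank zero if and only if it has real rank zero, stable rank one, weakly unperforated $K_0$ and only quasidiagonal traces (Theorem \ref{TTAF}).

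One would like to drop the two remaining hypotheses, exactness and the UCT. We show that exactness cannot be dropped, even for $KK$-contractible $\cZ$-stable algebras with a unique trace (Theorem \ref{Tex}). We do not know whether the UCT can be dropped. Doing so would prove that all simple amenable stably projectionless \CA s are quasidiagonal, a case of the open Blackadar--Kirchberg problem (see \cite{STW}).

The proof places a model $C$ from \cite{GL} inside $A$ and maps $A$ approximately back into $C$, using Schafhauser's trace-kernel method (\cite{Sch}, \cite{CGSTW}). We then show that most of this map is a direct summand of the identity map of $A$. For this we use property (SI) of Matui and Sato (\cite{MS1}, \cite{MS2}), in a form where only the smaller of two maps has to be nuclear. It is applied twice. The first application removes a summand which is tracially negligible but much larger than the tracial error. The second corrects the error in the space thus freed.

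Section 2 contains the preliminaries. Section 3 treats the tracial ultrapower. In Section 4 we construct the model and the map into it, which is the only use of the UCT. The reduction theorems are proved in Section 5, and the non-exact example is given in Section 6.

\section{Preliminaries}

\begin{df}
Let $B$ be a \CA. We write $B^\dagger$ for $B$ with a new unit adjoined. We put $\tilde B=B$ if $B$ is unital and $\tilde B=B^\dagger$ otherwise. The set of tracial states is $T(B)$, and $\rho_B:K_0(B)\to\Aff(T(B))$ is the pairing. For $\tau\in T(B)$ and $a\ge0$ put $\|x\|_\tau=\tau(x^*x)^{1/2}$, $d_\tau(a)=\lim_n\tau(a^{1/n})$ and $\Her(a)=\overline{aBa}$. Cuntz subequivalence is denoted by $\lesssim$. The function $f_\ep$ is $0$ on $[0,\ep/2]$, is $1$ on $[\ep,\infty)$ and is linear in between. Tensor products are minimal, and c.p.c.\ means completely positive and contractive.
\end{df}

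\begin{df}[2.12 and 2.13 of \cite{GL}]\label{DD}
Let $\cC$ be the class of Elliott--Thomsen building blocks (one dimensional non-commutative CW complexes). Let $\cC_0$ be the class of stably projectionless blocks with trivial $K_1$ used in \cite{GL}, and $\cC_0'$ the class of their full hereditary \SCA s.

Let $A$ be non-unital and simple, with a strictly positive element $a$ of norm one. Then $A\in\cD$ if there is $\mathfrak f>0$ with the following property. For every finite set $\cF\subset A$, $\ep>0$ and $b\in A_+\setminus\{0\}$, there are a \SCA\ $D\in\cC_0'$ and $\cF$-$\ep$-multiplicative c.p.c.\ maps $\phi:A\to A$ and $\psi:A\to D$ such that
\begin{enumerate}
\item $\phi(A)\perp D$ and $\|x-\phi(x)-\psi(x)\|<\ep$ for $x\in\cF\cup\{a\}$;
\item a strictly positive element of $\overline{\phi(A)A\phi(A)}$ is Cuntz subequivalent to $b$;
\item $t(f_{1/4}(\psi(a)))\ge\mathfrak f$ for all $t\in T(D)$.
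\end{enumerate}

A unital simple $A$ has $gTR(A)\le1$ if, for all such $\cF,\ep,b$, there is a nonzero \SCA\ $D\in\cC$ with unit $p$ such that $1-p\lesssim b$, and $\|[p,x]\|<\ep$ and ${\rm dist}(pxp,D)<\ep$ for $x\in\cF$ \cite{GLN}. It has tracial rank zero if $D$ can be taken finite dimensional. Property (SP) means that every nonzero hereditary \SCA\ contains a nonzero projection.
\end{df}

\begin{df}\label{Dam}
A tracial state $\tau$ of a separable \CA\ $A$ is \emph{amenable} if there are c.p.c.\ maps $\phi_n:A\to M_{k(n)}$ with ${\rm tr}\circ\phi_n\to\tau$ pointwise and $\|\phi_n(xy)-\phi_n(x)\phi_n(y)\|_{\rm tr}\to0$ for $x,y\in A$. It is \emph{quasidiagonal} if the last limit can be taken in the operator norm. All traces of an amenable \CA\ are amenable. If $\pi_\tau(A)''$ is hyperfinite then $\tau$ is amenable, and the converse holds for exact $A$ (Sections 3.2 and 4.3 of \cite{Br}).
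\end{df}

\begin{prop}\label{Pnec}
Let $A$ be separable, simple and infinite dimensional. Suppose that $A\in\cD$, or that $A$ is unital and $gTR(A)\le1$. Then $A$ has stable rank one and strict comparison, and all its tracial states are quasidiagonal.
\end{prop}

\begin{proof}
The first two properties are in Sections 9 and 11 of \cite{EGLN2} and Section 9 of \cite{GLN}. Given $\tau\in T(A)$, apply Definition \ref{DD} with $d_\tau(b)$ small. This approximates $\tau$ by $\tau\circ\psi$, where $\psi:A\to D$ is an almost multiplicative c.p.c.\ map. (In the unital case, compose $x\mapsto pxp$ with a c.p.c.\ map into $D$ which almost fixes a large finite subset of $D$.) As $D$ is subhomogeneous, $\tau|_D$ is a limit of multiples of traces of finite dimensional representations. Composing these representations with $\psi$ shows that $\tau$ is quasidiagonal.
\end{proof}

\begin{df}\label{Dreg}
In this paper, a separable simple exact infinite dimensional \CA\ $B$ is called \emph{regular} if it has stable rank one and strict comparison, and is either unital or stably projectionless with continuous scale.

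For such $B$, all densely defined traces are bounded and $T(B)$ is a nonempty compact metrizable Choquet simplex (see Section 5 of \cite{EGLN2}). Strict comparison says that $a\lesssim b$ whenever $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(B)$. By \cite{APRT}, every strictly positive lower semicontinuous affine function on $T(B)$ has the form $\tau\mapsto d_\tau(a)$ with $a\in(B\otimes\mathcal K)_+$. Hence, by 6.2.3 of \cite{Ro} and 6.11 of \cite{RS},
\begin{equation}\label{Cu}
\Cu^\sim(B)=K_0(B)\sqcup{\rm LAff}^\sim(T(B)).
\end{equation}
The second term consists of the lower semicontinuous affine functions $f:T(B)\to(-\infty,\infty]$. For $x,y\in K_0(B)$ one has $x+f=\rho_B(x)+f$; $f\le x$ iff $f\le\rho_B(x)$; $x\le f$ iff $\rho_B(x)<f$; and $x\le y$ iff $x=y$ or $\rho_B(x)<\rho_B(y)$.

Recall that $\Cu^\sim(B)$ is an ordered subsemigroup of $\Cu^\sim(\tilde B)$, and that the latter induces the usual order on $K_0(\tilde B)$. For $x\in K_0(B)$ and an integer $m\ge0$ we deduce that
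\begin{equation}\label{pos}
\rho_B(x)+m>0\quad\Longrightarrow\quad x+m[1]\in K_0(\tilde B)_+ .
\end{equation}
Indeed, $0\le x+m\langle e\rangle\le x+m[1]$ for a strictly positive $e\in B$.
\end{df}

\begin{NN}\label{Nult}
Fix a free ultrafilter $\om$ on $\mathbb N$ and let $B$ be regular. A \emph{limit trace} on the norm ultrapower $B_\om$ has the form $(x_n)\mapsto\lim_\om\tau_n(x_n)$ with $\tau_n\in T(B)$. Put
\[
J_B=\{(x_n)\in B_\om:\lim_\om\sup_{\tau\in T(B)}\|x_n\|_\tau=0\},\qquad q:B_\om\to B^\om:=B_\om/J_B .
\]
By Dini's theorem $B^\om$ is unital. A \emph{diagonal argument} will mean an application of Kirchberg's $\ep$-test (Lemma 3.1 of \cite{KR}).

Let $A$ be separable and exact. Any sequence of nuclear c.p.c.\ maps $A\to B$ induces a nuclear map $A\to B_\om$ (Proposition 3.3 of \cite{Da1}). Conversely, by the Choi--Effros theorem, a nuclear c.p.c.\ map $A\to B_\om$ is induced by c.p.c.\ maps which factor through matrix algebras. If $B$ is the closure of an increasing union of \SCA s $B_k$, each of these maps can be chosen with range in some $B_k$.
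\end{NN}

\begin{df}
Let $B$ be regular and let $\dt=(\dt_n)$ be a sequence in $(0,1]$. Denote by $I_\dt$ the set of $x=(x_n)\in B_\om$ such that
\[
\lim_\om\dt_n^{-1}\sup_{\tau\in T(B)}d_\tau((|x_n|-\ep)_+)=0\quad\text{for all }\ep>0 .
\]
This set is closed. Letting $\ep$ tend to zero slowly, one sees that $x\in I_\dt$ if and only if some representing sequence satisfies $\lim_\om\dt_n^{-1}\sup_\tau d_\tau(|x_n|)=0$. Hence $I_\dt$ is an ideal. A positive $h=(h_n)\in B_\om$ is \emph{$\dt$-large} if
\[
\lim_\om\dt_n^{-1}\inf_{\tau\in T(B)}d_\tau((h_n-\ep)_+)>0\quad\text{for some }\ep>0 .
\]
For the constant sequence $1$ we have $I_1=J_B$, and $h$ is $1$-large if $\tau(h)>0$ for all limit traces $\tau$.
\end{df}

\begin{lem}\label{Lrate}
Let $B$ be regular.
\begin{enumerate}
\item Every separable subset of $J_B$ lies in $I_\dt$ for some $\dt$ with $\lim_\om\dt_n=0$.
\item For every separable \SCA\ $S\subset B_\om$, there is a positive contraction $e\in I_\dt\cap S'$ with $ex=x$ for all $x\in S\cap I_\dt$.
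\item If $h$ is $\dt$-large, $h'\ge0$ and $h-h'\in I_\dt$, then $h'$ is $\dt$-large. If $y^*y$ is $\dt$-large, so is $yy^*$.
\item If $h$ is $\dt$-large and $e\in(I_\dt)_+$, then $e\otimes1_k\lesssim h$ for all $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a dense sequence $(x^{(i)})_{i\ge1}$ in the set, represented so that $r_n^{(i)}=\sup_\tau d_\tau(|x^{(i)}_n|)$ tends to $0$ along $\om$. Put $\dt_n=(1/(2n)+\sum_i2^{-i-1}r_n^{(i)})^{1/2}$.

(2) Apply a diagonal argument to a quasicentral approximate unit of $S\cap I_\dt$, including $\dt_n^{-1}\sup_\tau d_\tau(e_n)$ among the quantities to be made small.

(3) Represent $|h-h'|$ by positive $x_n$ with $\lim_\om\dt_n^{-1}\sup_\tau d_\tau(x_n)=0$. For $\om$-almost all $n$ we have $h_n-\ep\le(h_n'-\ep/2)_++x_n$. Thus $(h_n-\ep)_+\lesssim(h_n'-\ep/2)_+\oplus x_n$, which gives the first statement. The second holds because $(y_n^*y_n-\ep)_+$ and $(y_ny_n^*-\ep)_+$ are equivalent.

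(4) For suitable $\ep>0$ and representatives $e_n$, strict comparison gives $e_n\otimes1_k\lesssim(h_n-\ep)_+$ for $\om$-almost all $n$. Choose rows $z_n$ with $f_\ep(h_n)z_n=z_n$ and $\|z_n^*z_n-e_n\otimes1_k\|<1/n$. They are bounded, and $z=(z_n)$ satisfies $e\otimes1_k=z^*f_\ep(h)z$.
\end{proof}

\section{Amenable traces}

In this section we show that a regular \CA\ whose traces are amenable has uniform property $\Gamma$. This is essentially known. For unital amenable algebras it is due to OpenAI \cite{OA}, and \cite{EHSSTW} contains a version for amenable tracially complete \CA s. We include a short proof in the generality needed here.

\begin{lem}\label{Ldiv}
Let $B$ be regular. Then $B^\om$ has real rank zero and stable rank one. For every $r$, each projection of $B^\om$ is a sum of $r$ equivalent orthogonal projections.
\end{lem}

\begin{proof}
Stable rank one passes to $B_\om$ and its quotients. Real rank zero of the tracial sequence algebra of a separable simple \CA\ of stable rank one, and hence of $B^\om$, is proved in \cite{Fu} (and in \cite{FL} under strict comparison).

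Represent a projection $p$ by positive contractions $a_n$. Replacing $a_n$ by $2(a_n-1/2)_+$, we may assume that $\lim_\om\sup_\tau(d_\tau(a_n)-\tau(a_n))=0$. By \eqref{Cu} and stable rank one (see \cite{CEI}), $\Her(a_n)$ contains a hereditary \SCA\ $H_n\otimes M_r$ whose strictly positive elements have the same values under all $d_\tau$ as $a_n$. By compactness, there is a positive contraction $h_n\in H_n$ with $\tau(h_n\otimes1_r)>\tau(a_n)-1/n$ for all $\tau$. Both $a_n$ and $h_n\otimes1_r$ are then close to the support projection of $a_n$, uniformly in the norms $\|\cdot\|_\tau$. So the sequences $(h_n\otimes e_{ij})$ define matrix units in $B^\om$ with unit $p$.
\end{proof}

\begin{lem}\label{Lsym}
Let $D$ be a unital \CA\ of real rank zero and stable rank one in which every projection is a sum of two equivalent orthogonal projections. For $z_1,\dots,z_m\in D$ and $\ep>0$, there is a self-adjoint unitary $c\in D$ with $|\tau(cz_i)|<\ep$ for all $i$ and all $\tau\in T(D)$.
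\end{lem}

\begin{proof}
The hypotheses pass to corners. We first find a unitary $w$ with these estimates, by induction on $m$. The case $m=0$ is trivial. We may assume that $z_1=uh$, where $u$ is unitary and $h\ge0$ has finite spectrum. Halving the spectral projections of $h$, write $D=M_2(D_1)$ with $h$ diagonal. For a unitary $w'\in D_1$ put
\[
w=\begin{pmatrix}0&w'\\w'&0\end{pmatrix}u^* .
\]
Then $\tau(wz_1)=0$. If $y=u^*z_i$, then $\tau(wz_i)=\frac12\tau_1(w'(y_{12}+y_{21}))$, where $\tau_1\in T(D_1)$ corresponds to $\tau$. The induction hypothesis for $D_1$ provides a suitable $w'$.

Now write $D=M_2(D_1)$ in any way, and apply this result in $D_1$ to the entries of the $z_i$ and their adjoints. For the resulting unitary $w$, take $c=\left(\begin{smallmatrix}0&w\\w^*&0\end{smallmatrix}\right)$.
\end{proof}

\begin{thm}[cf.\ \cite{OA} and \cite{EHSSTW}]\label{TGamma}
Let $B$ be regular, with all tracial states amenable. For every $r$, there are projections $p_1,\dots,p_r\in B^\om\cap B'$ with sum $1$ such that $\tau(p_iz)=\tau(z)/r$ for all $z\in\tilde B$ and all limit traces $\tau$.
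\end{thm}

\begin{proof}
Let $Z$ be a finite set of contractions in $\tilde B$ containing $1$, and let $\ep>0$. We claim that there is a self-adjoint $x\in B$ such that, for $z\in Z$ and $\tau\in T(B)$,
\begin{equation}\label{walk}
\|[x,z]\|_\tau<\ep,\quad|\tau(xz)|<\ep,\quad|\tau(x^2z)-\tau(z)|<\ep,\quad\tau(x^4)<4 .
\end{equation}
It suffices to find such an element in $M=B^\om$, for all $\tau\in T(M)$.

Fix $\tau\in T(M)$ and put $N=\pi_\tau(M)''$. By \ref{Dam}, $\pi_\tau(Z)$ is close in $\|\cdot\|_\tau$ to a finite dimensional subalgebra of $N$. The algebra $\ell^\infty(M)$ has real rank zero and maps onto the tracial ultrapower of $N$. Finite dimensional \CA s lift from quotients of algebras of real rank zero. So there are a finite dimensional unital \SCA\ $F\subset M$ and elements $z'\in F$, for $z\in Z$, such that $b=\sum_{z\in Z}|z-z'|^2$ satisfies $\tau(b)<\ep^2/5$.

By the Hahn--Banach theorem in $\Aff(T(M))$, some convex combination of elements $b$ of this form satisfies the inequality for all $\tau$ at once. Allowing repetitions, we obtain pairs $(F_j,b_j)$, $1\le j\le n$, with $\frac1n\sum_j\tau(b_j)<\ep^2/5$ for all $\tau\in T(M)$.

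Put $x_0=0$ and $x_j=x_{j-1}+n^{-1/2}c_j$, where the self-adjoint unitaries $c_j\in F_j'\cap M$ are chosen successively. The algebra $F_j'\cap M$ is isomorphic to a direct sum of corners of $M$. Also $\tau(c_jy)=\tau(c_jE_j(y))$, where $E_j$ averages over conjugation by the unitaries of $F_j$. By Lemma \ref{Lsym}, we can therefore make $\sup_\tau|\tau(c_jy)|$ arbitrarily small for $y$ in any finite set fixed before $c_j$. This disposes of all terms linear in $c_j$. Using $c_j^2=1$ and $\tau(x_{j-1}c_jx_{j-1}c_j)\le\tau(x_{j-1}^2)$, we get, up to arbitrarily small errors,
\begin{align*}
\tau(x_jz)&=\tau(x_{j-1}z),&
\|[x_j,z]\|_\tau^2&\le\|[x_{j-1},z]\|_\tau^2+4\tau(b_j)/n,\\
\tau(x_j^2z)&=\tau(x_{j-1}^2z)+\tau(z)/n,&
\tau(x_j^4)&\le\tau(x_{j-1}^4)+6\tau(x_{j-1}^2)/n+1/n^2 .
\end{align*}
Summation shows that $x_n$ satisfies \eqref{walk}. This proves the claim.

For $x$ as in \eqref{walk} and $|t|\le1$, we have $\|[e^{itx},z]\|_\tau\le\ep$. Since $\tau(|x|^3)<3$, Taylor's formula gives
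\[
|\tau(e^{itx}z)-(1-t^2/2)\tau(z)|\le|t|^3/2+2\ep .
\]
Fix $Z$ and an integer $K$. Let $m$ be so large that $t=m^{-2/5}\le1/K$. Put $V_0=1$ and $V_j=e^{ity_j}V_{j-1}$, where $y_j$ is given by the claim for the set $\{V_{j-1}^kz:|k|\le K,\ z\in Z\}$ and a very small tolerance. Then $V_j^k$ is close to $e^{ikty_j}V_{j-1}^k$ in all norms $\|\cdot\|_\tau$. So we can arrange that $\|[V_j,z]\|_\tau\le j/m^2$ and
\[
|\tau(V_j^kz)-(1-k^2t^2/2)\tau(V_{j-1}^kz)|\le(Kt)^3\qquad(1\le|k|\le K,\ z\in Z).
\]
Hence $|\tau(V_m^kz)|\le(1-t^2/2)^m+mK^3t^3$, which tends to $0$ as $m\to\infty$.

We obtain a unitary $V\in B^\om\cap B'$ such that $\tau(f(V)z)=\tau(z)\int_{\mathbb T}f$ for all $f\in C(\mathbb T)$, $z\in\tilde B$ and limit traces $\tau$. Approximate the characteristic functions of $r$ equal arcs by continuous functions, and apply a diagonal argument.
\end{proof}

\begin{cor}\label{Ctr}
Let $B$ be regular and let $A$ be separable and exact. Suppose that all tracial states of $A$ and $B$ are amenable.
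\begin{enumerate}
\item For every continuous affine map $\gamma:T(B)\to T(A)$, there is a nuclear c.p.c.\ map $L:A\to B_\om$ such that $q\circ L$ is a homomorphism and $\tau\circ L=\gamma(\tau|_B)$ for all limit traces $\tau$.
\item Two homomorphisms $A\to B^\om$ which agree on all limit traces are unitarily equivalent.
\item $K_1(B^\om)=0$. The group $K_0(B^\om)$ is divisible, and limit traces separate its elements.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{TGamma} says that the uniform tracial completion $\bar B\subset B^\om$, which is factorial and of type II$_1$, has property $\Gamma$. Thus the results of \cite{TC} apply to $\bar B$ and $B^\om$. Their classification of tracially nuclear homomorphisms by traces (Theorem D and Section 9 of \cite{TC}), with a diagonal argument, gives (2). It also gives a homomorphism $A\to\bar B$ inducing $\gamma$ which is a pointwise limit, in the uniform trace norm, of c.p.c.\ maps factoring through matrix algebras. Approximate these by maps into $B$, using the Choi--Effros theorem, and apply \ref{Nult}. This proves (1).

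By Section 7 of \cite{TC}, unitaries in $M_k(B^\om)$ are exponentials, and projections with equal traces are equivalent. Together with Lemma \ref{Ldiv} for $M_k(B)$, this proves (3).
\end{proof}

\section{Models}

\begin{NN}\label{Nset}
Let $A$ be regular, with all tracial states amenable. If $A$ is not unital, put $B=A$. If $A$ is unital, put $B=M_2(A)$ and identify $A$ with the upper left corner. In both cases $A+\C1\subset\tilde B$ is a copy of $A^\dagger$. Put $\Delta=T(B)$.
\end{NN}

\begin{prop}\label{Pmodel}
There is a regular \SCA\ $C=\overline{\bigcup_kC_k}$ of $B$, with $C_k\subset C_{k+1}$ and $C_k\in\cC$, such that restriction identifies $\Delta$ with $T(C)$ and $K_0(C)\to K_0(B)$ is surjective.

If $A$ is unital, then $1_B\in C_1$. If moreover $\rho_B$ has dense range, the $C_k$ can be taken finite dimensional. If $A$ is not unital, then $C_k\in\cC_0$ and the following hold.
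\begin{enumerate}
\item If $y\in(C_k)_+$ and $\tau(y)>d>0$ for all $\tau\in\Delta$, then, for all large $l$, $t(y)>d/2$ for all $t\in T(C_l)$.
\item For every $m$, there is an injective homomorphism $j_m:C\to C$ with $\|\tau\circ j_m\|=1/m$ for all $\tau\in\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a surjection $\kappa:G\to K_0(B)$ from a free abelian group of countably infinite rank, and put $\rho=\rho_B\circ\kappa$. We take a simple inductive limit $C$ of building blocks with trivial $K_1$ and injective connecting maps such that
\[
(K_0(C),T(C),\rho_C)=(G,\Delta,\rho).
\]
In the non-unital case, $\rho(G)$ contains no strictly positive function, by \eqref{pos} with $m=0$. So $C$ is given by Theorem 4.27 of \cite{GL}. In the unital case, order $G$ strictly by $\rho$, take a lift of $[1_B]$ as the order unit, and use Elliott's construction (see Section 13 of \cite{GLN}). If $\rho$ has dense range, then $G$ is a simple dimension group and we take $C$ to be AF. These models are regular.

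By \eqref{Cu}, $\kappa\sqcup{\rm id}:\Cu^\sim(C)\to\Cu^\sim(B)$ is a morphism in the category $\mathbf{Cu}$. It preserves the class of a strictly positive element. Since $B$ has stable rank one, it is induced by a homomorphism $C\to B$ (Theorem 1.0.1 of \cite{Ro}). This is the required embedding.

Suppose that $A$ is not unital. After discarding finitely many $C_k$, there is a positive contraction $h\in C_1$ with $t(h)\ge1/2$ for all $l$ and all $t\in T(C_l)$ (Lemma 4.23 and the proof of Theorem 4.27 in \cite{GL}). If (1) failed, a weak* limit of offending traces would be a trace $t$ on $C$ with $\|t\|\ge1/2$ and $t(y)\le d/2$. This is impossible.

By Theorem 3.1 of \cite{GL}, some $t_0\in\Delta$ vanishes on $\rho(G)$. Define a $\mathbf{Cu}$-endomorphism of $\Cu^\sim(C)$ by sending $K_0(C)$ to $0$ and a function $f$ to the constant $f(t_0)/m$. Theorem 1.0.1 of \cite{Ro} gives (2).
\end{proof}

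\begin{lem}[cf.\ \cite{Sch}]\label{Llift}
Let $A$ be a separable \CA\ satisfying the UCT. Let $J$ be a nonzero ideal of a \CA\ $E$, and let $\theta:A\to E/J$ be an injective homomorphism with a nuclear c.p.c.\ lift $L$. Let $P\subset E$ be the preimage of $\theta(A)$. Suppose that
\begin{enumerate}
\item $x\lesssim h$ in $P^\dagger$ for all $x\in J_+$ and $h\in P^\dagger_+\setminus J$;
\item the quotient map $\pi:P\to A$ induces split surjections on $K_0$ and $K_1$.
\end{enumerate}
Then $\theta$ lifts to a nuclear homomorphism $A\to E$.
\end{lem}

\begin{proof}
We first choose a separable \SCA\ $P_0\subset P$ containing $L(A)$, with $I=P_0\cap J\ne0$, such that (1) and (2) hold for $(P_0,I)$ and $x^*L(\cdot)x:A\to I$ is nuclear for every $x\in I$. A splitting in (2) involves countably many elements and relations, so it factors through a separable subalgebra. Enlarge this subalgebra countably many times. At each step, for $x$ and $h$ in countable dense sets, add the ranges of matrix approximations of $x^*L(\cdot)x$. Add also elements implementing $x\lesssim(h-\ep)_+$, for each rational $\ep>0$ with $(h-\ep)_+\notin J$. Let $P_0$ be the closure of the union.

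Let $h\in(P_0^\dagger)_+\setminus I$ and $H=\overline{hIh}$. By (1), $H$ is full in $I$. Suppose that $x,e\in H_+$ and $ex=x$. Then $h'=(1-e)h(1-e)$ lies in $\Her(h)\setminus I$ and is orthogonal to $x$. Since $x\lesssim h'$, there is $z\in H$ with $xz=0$ and $z^*z$ arbitrarily close to $x$. By the criterion of Hjelmborg and R\o rdam \cite{HR}, $H$ is stable. Taking $h=1$, we see that $I$ is stable. We have shown that the unitization of
\[
0\to I\to P_0\to A\to0
\]
is purely large. By \cite{EK} (see also \cite{Ga}), this extension absorbs every trivial extension which has a weakly nuclear splitting.

The section $L$ is weakly nuclear, so the extension has a class $\xi$ in ${\rm Ext}_{\rm nuc}(A,I)$. Since $A$ satisfies the UCT, this group equals $KK^1(A,I)$ (\cite{Sk}; see also \cite{Sch}). By (2) and the UCT, there is $\alpha\in KK(A,P_0)$ such that $[\pi]\circ\alpha$ induces the identity on $K_*(A)$ and is therefore invertible. As $\xi\circ[\pi]=0$, we get $\xi=0$. By absorption, the extension has a splitting homomorphism $\sigma:A\to P_0$ such that $x^*\sigma(\cdot)x$ is nuclear for all $x\in I$.

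Let $(e_i)$ be an approximate unit of $I$ which is quasicentral in $P_0$. Since $\sigma(a)-L(a)\in I$,
\[
\sigma(a)=\lim_i\big(e_i^{1/2}\sigma(a)e_i^{1/2}+(1-e_i)^{1/2}L(a)(1-e_i)^{1/2}\big).
\]
Hence $\sigma$ is nuclear as a map into $E$.
\end{proof}

\begin{thm}\label{Texist}
Let $A$ and $C$ be as in \ref{Nset} and \ref{Pmodel}. If $A$ satisfies the UCT, there is a nuclear homomorphism $\sigma:A\to C_\om$ such that
\begin{equation}\label{sig}
\tau(\sigma(a))=\tau(a)\quad\text{for all }a\in A\text{ and all limit traces }\tau\text{ of }B_\om .
\end{equation}
\end{thm}

\begin{proof}
Apply Corollary \ref{Ctr}(1) to the identification $T(C)=T(B)$ and restrict to $A$. This gives an injective trace-preserving homomorphism $\theta:A\to C^\om$ with a nuclear lift. We check the conditions of Lemma \ref{Llift} for $E=C_\om$ and $J=J_C$.

Let $h\in P^\dagger_+\setminus J_C$, and let $e\in C_\om$ be a positive lift of the unit of $C^\om$. The image of $h$ in $A^\dagger\subset\tilde B$ is nonzero, and all traces in $\Delta$ are faithful on $\tilde B$. So $ehe$ is $1$-large. By Lemma \ref{Lrate}(4), $x\lesssim ehe\lesssim h$ for $x\in(J_C)_+$. The implementing elements may be taken in $J_C$. Thus (1) holds.

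By Corollary \ref{Ctr}(3), the Mayer--Vietoris sequence of the pullback $P$ is
\begin{multline*}
0\to K_0(P)\to K_0(A)\oplus K_0(C_\om)\xrightarrow{\ \theta_*-q_*\ }K_0(C^\om)\\
\to K_1(P)\to K_1(A)\oplus K_1(C_\om)\to0 .
\end{multline*}
The last surjection has divisible kernel, so it splits. It remains to find a homomorphism $\lambda:K_0(A)\to K_0(C_\om)$ with $q_*\circ\lambda=\theta_*$.

The group $\rho_B(K_0(B))=\rho_C(K_0(C))$ is an increasing union of finitely generated free groups $H_n$. Choose homomorphisms $s_n:H_n\to K_0(C)$ with $\rho_C\circ s_n={\rm id}$. For $x\in K_0(A)=K_0(B)$ and large $n$, put $x_n=s_n(\rho_B(x))$. Fix an integer $m>\|\rho_B(x)\|$. By \eqref{pos}, $m[1]\pm x_n\in K_0(\tilde C)_+$. Since $\tilde C$ has cancellation, $m[1]+x_n=[p_n]$ for a projection $p_n\in M_{2m}(\tilde C)$. Put
\[
\lambda(x)=[(p_n)]-m[1]\in K_0(C_\om).
\]
By cancellation again, $\lambda$ is well defined and additive. The classes $q_*\lambda(x)$ and $\theta_*(x)$ agree on limit traces, so they are equal by Corollary \ref{Ctr}(3).
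\end{proof}

\section{Reduction}

The following lemma is a form of property (SI), and its proof follows Matui and Sato. The point for us is that $\phi$ need not be nuclear.

\begin{lem}[cf.\ \cite{MS1} and \cite{MS2}]\label{LSI}
Let $A$ and $B$ be regular, and let $\phi,\psi:A\to B_\om$ be homomorphisms with $\psi$ nuclear. Let $e\in B_\om\cap\psi(A)'$ and $g\in\tilde B_\om\cap\phi(A)'$ be positive contractions such that
\[
e\otimes1_k\lesssim g\phi(h)\quad\text{for all }k\text{ and all }h\in A_+\setminus\{0\}.
\]
Let $y\in B_\om$ satisfy $yg=0$. Then there is a contraction $s\in B_\om$ with
\[
ys=0,\qquad\phi(a)s=s\psi(a),\qquad s^*s\psi(a)=e\psi(a)\qquad(a\in A).
\]
\end{lem}

\begin{proof}
If $A$ is not unital, extend $\phi$ and $\psi$ unitally to $\tilde A$; then $\psi$ remains nuclear. Fix a finite set $\cF\subset\tilde A$ containing $1$. The approximations below hold for $a\in\cF$ and can be made as close as desired.

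By nuclearity, $e\psi(a)\approx\beta(\alpha(a))$, where $\alpha:\tilde A\to M_k$ and $\beta:M_k\to\overline{eB_\om e}$ are completely positive and $\alpha$ is unital. Let $\lambda$ be a pure state of $A$. Its representation is faithful on $\tilde A$, and its range contains no nonzero compact operator. By the matrix form of Glimm's lemma (Section 1.7 of \cite{BO}), there are $c_1,\dots,c_k\in A$ with $\alpha(a)\approx[\lambda(c_i^*ac_j)]_{i,j}$. By excision \cite{AAP}, there are $h,h_0\in A_+$ of norm one with $hh_0=h_0$ and
\[
hc_i^*ac_jh\approx\lambda(c_i^*ac_j)h^2 .
\]
The positive matrix $[\beta(e_{ij})]$ is Cuntz subequivalent to $e\otimes1_k$, hence to $g\phi(h_0)$. So there are $z_i\in(g\phi(h_0))^{1/2}B_\om$ with $z_i^*z_j\approx\beta(e_{ij})$. Their norms are bounded independently of $h$, and $\phi(h)z_i=z_i$. Put $s=\sum_i\phi(c_i)z_i$. Then $ys=0$, $\phi(1)s=s$ and
\[
s^*\phi(a)s=\sum_{i,j}z_i^*\phi(hc_i^*ac_jh)z_j\approx\sum_{i,j}\lambda(c_i^*ac_j)\beta(e_{ij})\approx e\psi(a).
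\]
The case $a=1$ bounds $\|s\|$. A diagonal argument now gives $s$ with $ys=0$, $s^*s=e\psi(1)$ and $s^*\phi(a)s=e\psi(a)$ for all $a\in A$. Expanding $|\phi(a)s-s\psi(a)|^2$ with these relations gives $0$.
\end{proof}

\begin{lem}\label{Lsmall}
Let $A$ and $C$ be as in \ref{Nset} and \ref{Pmodel}. If $A$ is unital, assume that it has (SP). Suppose that there is a nonzero nuclear homomorphism $A\to C_\om$. If $\lim_\om\dt_n=0$, then there is a nuclear homomorphism $w:A\to C_\om$ with range in $J_C$ such that $w(h)$ is $\dt$-large for every $h\in A_+\setminus\{0\}$.
\end{lem}

\begin{proof}
By \ref{Nult} and the simplicity of $A$, there are c.p.c.\ maps $\sigma_m:A\to C_{k(m)}$ which are asymptotically multiplicative and isometric. We modify them to obtain such maps $w_m:A\to C$ with $\|\tau\circ w_m\|\le1/m$ for all $\tau\in\Delta$.

If $A$ is not unital, put $w_m=j_m\circ\sigma_m$. If $A$ is unital, choose an irreducible representation $\pi_m:C_{k(m)}\to M_{r(m)}$ which preserves the norm of $\sigma_m(1)$. Since $A$ is simple, the maps $\pi_m\circ\sigma_m$ are asymptotically isometric. By (SP), $B$ has a nonzero projection whose traces are all less than $1/(mr(m))$. Lift its class to $K_0(C)$. By \eqref{pos} and cancellation, $M_{r(m)}$ embeds in $C$ with a unit whose traces are less than $1/m$. Let $w_m$ be $\pi_m\circ\sigma_m$ followed by this embedding.

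Let $(h_i)$ be dense in the set of positive elements of $A$ of norm one. Passing to a subsequence, assume that $\|w_m(h_i)\|>1/2$ for $i\le m$. Since $C$ is simple and $\Delta$ is compact,
\[
\gamma_m:=\min_{i\le m}\inf_{\tau\in\Delta}d_\tau((w_m(h_i)-1/2)_+)>0 .
\]
Let $m(n)$ be the largest $m\le n$ with $\gamma_m\ge\dt_n$, or $1$ if there is none. Then $\lim_\om m(n)=\infty$. So $w=(w_{m(n)})_n$ is a homomorphism into $J_C$, and it is nuclear by \ref{Nult}. If $h\ge0$ and $\|h-h_i\|<1/4$, then $(w_m(h_i)-1/2)_+\lesssim(w_m(h)-1/4)_+$. Hence $w(h)$ is $\dt$-large.
\end{proof}

The next theorem replaces the nuclear dimension argument of \cite{Wi} and \cite{GL}. It does not use the UCT.

\begin{thm}\label{Tred}
Let $A$ and $C$ be as in \ref{Nset} and \ref{Pmodel}. Suppose that there is a nuclear homomorphism $\sigma:A\to C_\om$ satisfying \eqref{sig}. If $A$ is not unital, then $A\in\cD$. If $A$ is unital and has (SP), then $gTR(A)\le1$, with approximating subalgebras isomorphic to corners of the $C_k$.
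\end{thm}

\begin{proof}
\emph{Step 1: the tracial error.} By Corollary \ref{Ctr}(2), $q\circ\sigma$ is unitarily equivalent in $B^\om$ to the inclusion of $A$. Since $B$ has stable rank one, every $x\in\tilde B_\om$ can be written as $u|x|$ with $u$ unitary. In particular, unitaries of $B^\om$ lift. So there is a unitary $u\in\tilde B_\om$ such that $\phi(a)=u^*au$ agrees with $\sigma(a)$ modulo $J_B$. By Lemma \ref{Lrate}(1), choose $\dt$ with $\lim_\om\dt_n=0$ and
\begin{equation}\label{err}
\phi(a)-\sigma(a)\in I_\dt\qquad(a\in A).
\end{equation}
Since $T(C)=T(B)$, being $\dt$-large has the same meaning in $C_\om$ and in $B_\om$.

\emph{Step 2: removing a summand.} Take $w$ from Lemma \ref{Lsmall}. By Lemma \ref{Lrate}(2), there is a positive contraction $e_0\in J_C$ which acts as a unit on $w(A)$. By \eqref{sig}, $\sigma(h)$ is $1$-large for $h\in A_+\setminus\{0\}$. By Lemma \ref{Lrate}(4), Lemma \ref{LSI} applies in $C_\om$ to $\sigma$, $w$, $e_0$ and $g=1$. We obtain a contraction $s_0\in C_\om$ with $\sigma(a)s_0=s_0w(a)$ and $s_0^*s_0w(a)=w(a)$.

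The element $r=s_0s_0^*$ commutes with $\sigma(A)$, and $r^2\sigma(a)=r\sigma(a)$. Hence
\[
\sigma_0=(1-r)\sigma\quad\text{and}\quad\sigma_1=r\sigma=s_0w(\cdot)s_0^*
\]
are homomorphisms into $C_\om$ with orthogonal ranges. The map $\sigma_0$ is nuclear and $\sigma_1(A)\subset J_C$. By Lemma \ref{Lrate}(3), $\sigma_1(h)$ is $\dt$-large for $h\in A_+\setminus\{0\}$.

\emph{Step 3: correcting the error.} By a diagonal argument, there are orthogonal positive contractions $p_0,p_1\in B_\om$ such that $p_i$ acts as a unit on $\sigma_i(A)$. Let $e\in I_\dt$ be given by Lemma \ref{Lrate}(2) for the \CA\ generated by $\phi(A)$, $\sigma_0(A)$, $\sigma_1(A)$, $p_0$ and $p_1$. By \eqref{err}, $(1-e)^{1/2}\phi(a)=(1-e)^{1/2}\sigma(a)$. Put $v_0=(1-e)^{1/2}p_0$ and $g=(1-e)p_1$. Then $v_0g=0$, and
\[
\phi(a)v_0=v_0\sigma_0(a),\quad v_0^2\sigma_0(a)=(1-e)\sigma_0(a),\quad g\phi(a)=\phi(a)g=(1-e)\sigma_1(a).
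\]
For $h\in A_+\setminus\{0\}$ we have $g\phi(h)-\sigma_1(h)\in I_\dt$, so $g\phi(h)$ is $\dt$-large. By Lemmas \ref{Lrate}(4) and \ref{LSI}, there is $s\in B_\om$ with $v_0s=0$, $\phi(a)s=s\sigma_0(a)$ and $s^*s\sigma_0(a)=e\sigma_0(a)$. Then $v=u(v_0+s)$ satisfies
\begin{equation}\label{int}
av=v\sigma_0(a),\qquad v^*v\sigma_0(a)=\sigma_0(a)\qquad(a\in A).
\end{equation}
It follows that $vv^*$ commutes with $A$, and that
\[
\Psi(a)=v\sigma_0(a)v^*=avv^*\quad\text{and}\quad\Phi(a)=a-\Psi(a)
\]
are homomorphisms with orthogonal ranges. For every limit trace, $\tau(\Psi(a))=\tau(\sigma_0(a))=\tau(a)$. Thus $\Phi(A)\subset J_B$. By \ref{Nult}, $\sigma_0$ is induced by c.p.c.\ maps $\sigma_{0,n}:A\to C_{k(n)}$. We remain free to increase each $k(n)$.

\emph{Step 4: the unital case.} Replace $v$ by the partial isometry $v\sigma_0(1_A)=1_Av$. Lift $\sigma_0(1_A)$ to nonzero projections $r_n\in C_{k(n)}$. Since $C$ is simple and unital, we may assume that $r_n$ is full in $C_{k(n)}$. Lift $v$ to elements $v_n$ such that, for $\om$-almost all $n$, $v_n^*v_n=r_n$ and $q_n:=v_nv_n^*\le1_A$. The algebra
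\[
D_n=v_nC_{k(n)}v_n^*\cong r_nC_{k(n)}r_n
\]
lies in $A$, has unit $q_n$ and belongs to $\cC$ (Section 3 of \cite{GLN}). By \eqref{int}, $\|[q_n,x]\|$ and ${\rm dist}(q_nxq_n,D_n)$ tend to $0$ along $\om$ for $x\in A$. So does $\sup_\tau\tau(1_A-q_n)$. Strict comparison completes the proof in this case.

\emph{Step 5: the non-unital case.} Here $B=A$. Write $v=U|v|$, where $U=(U_n)$ and the $U_n\in\tilde A$ are unitaries. By \eqref{int}, $\Psi=U\sigma_0(\cdot)U^*$. So $\Psi$ is induced by the maps $\Psi_n=U_n\sigma_{0,n}(\cdot)U_n^*$ into $E_n=U_nC_{k(n)}U_n^*\in\cC_0$.

Fix a strictly positive $a\in A$ of norm one. Put $d=\min_{\tau\in\Delta}\tau(f_{1/4}(a))>0$ and $c_n=\Psi_n(a)$. For $\om$-almost all $n$, $\tau(f_{1/4}(c_n))>d/2$ for all $\tau\in\Delta$. By Proposition \ref{Pmodel}(1), after increasing $k(n)$ we have, for these $n$,
\begin{equation}\label{mass}
t(f_{1/4}(c_n))>d/4\quad\text{for all }t\in T(E_n).
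\end{equation}

We verify Definition \ref{DD} with $\mathfrak f=d/4$. Let $\cF$, $\ep$ and $b$ be given. Let $0<\eta<1/16$ and $f=f_{2\eta}$. Represent $\Phi(f(a))\in J_A$ by positive contractions $y_n$ with $\lim_\om\sup_\tau d_\tau(y_n)=0$. Put $z_n=(1-f_\eta(c_n))y_n$ and
\[
D_n=\overline{f(c_n)E_nf(c_n)},\qquad\psi_n(x)=f(c_n)\Psi_n(x)f(c_n),\qquad\phi_n(x)=z_nxz_n^* .
\]
Since $f\cdot(1-f_\eta)=0$, we have $\phi_n(A)\perp D_n$. Since $\Phi\perp\Psi$, the sequence $(z_n)$ represents $\Phi(f(a))$. So, in $A_\om$,
\[
(\phi_n(x))_n=\Phi(f(a)xf(a)),\qquad(\psi_n(x))_n=\Psi(f(a)xf(a)).
\]
If $\eta$ is small enough, then for $\om$-almost all $n$ these maps are $\cF$-$\ep$-multiplicative and satisfy \ref{DD}(1). Also $\phi_n(A)\subset\Her(z_nz_n^*)$, and $z_nz_n^*\lesssim y_n\lesssim b$ for $\om$-almost all $n$ by strict comparison. This is \ref{DD}(2).

Finally, $f_{1/4}(\psi_n(a))=f_{1/4}(c_n)\in D_n$. By \eqref{mass}, no irreducible representation $\pi$ of $E_n$ vanishes on $D_n$. So $D_n$ is full in $E_n$ and belongs to $\cC_0'$. Every tracial state of $D_n$ is an integral of normalized traces of the corners $\pi(D_n)$. On positive elements of $D_n$, the normalized trace of $\pi(D_n)$ dominates that of $\pi(E_n)$. Thus \eqref{mass} gives \ref{DD}(3).
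\end{proof}

\begin{thm}\label{Tmain}
Let $A$ be a separable simple exact infinite dimensional \CA\ which satisfies the UCT.
\begin{enumerate}
\item Suppose that $A$ is stably projectionless with continuous scale. Then $A\in\cD$ if and only if $A$ has stable rank one and strict comparison and all its tracial states are amenable.
\item Suppose that $A$ is unital and has (SP). Then $gTR(A)\le1$ if and only if the same three conditions hold.
\end{enumerate}
\end{thm}

\begin{proof}
Necessity is Proposition \ref{Pnec}. Sufficiency follows from Theorems \ref{Texist} and \ref{Tred}.
\end{proof}

Assuming (SP) in (2) excludes no non-amenable algebra with $gTR(A)\le1$. If (SP) fails, a suitable $b$ forces $p=1$ in Definition \ref{DD}, and then $A$ is amenable.

\begin{cor}\label{Cmain}
Let $A$ be a separable simple exact \CA\ which satisfies the UCT, and let $U$ be an infinite dimensional UHF-algebra. If $A$ is stably projectionless with continuous scale, then
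\[
A\otimes\cZ\in\cD\iff A\otimes U\in\cD\iff\text{all tracial states of $A$ are amenable.}
\]
If $A$ is unital and $T(A)\ne\emptyset$, the last condition is equivalent to $gTR(A\otimes U)\le1$.
\end{cor}

\begin{proof}
Let $E$ be $\cZ$ or $U$. Then $A\otimes E$ is simple, exact, finite and $\cZ$-stable, and it satisfies the UCT. It has strict comparison \cite{Ror} and stable rank one \cite{FLL}. Its tracial states are the $\tau\otimes\tau_E$, and $\tau\otimes\tau_E$ is amenable exactly when $\tau$ is.

If $A$ is stably projectionless, so is $A\otimes E$, since it embeds in an inductive limit of matrix algebras over $A$. It inherits continuous scale by strict comparison. If $A$ is unital, $A\otimes U$ has (SP) by strict comparison. Apply Theorem \ref{Tmain}.
\end{proof}

\begin{thm}\label{TTAF}
Let $A$ be a unital separable simple exact \CA, not assumed to satisfy the UCT. Then $A$ has tracial rank zero if and only if it has real rank zero, stable rank one and weakly unperforated $K_0(A)$, and all its tracial states are quasidiagonal.
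\end{thm}

\begin{proof}
We may assume that $A$ is infinite dimensional. Necessity follows from \cite{Lin1} and Proposition \ref{Pnec}. Conversely, it is well known that the first three conditions imply (SP), strict comparison and density of the range of $\rho_A$. So we may take the $C_k$ in Proposition \ref{Pmodel} to be finite dimensional. By Theorem \ref{Tred}, it suffices to construct $\sigma$.

Fix a finite set $\cF\subset A$. Since $T(A)$ is a metrizable Choquet simplex, there are $\tau_1,\dots,\tau_l\in T(A)$ and nonnegative $g_1,\dots,g_l\in\Aff(T(A))$ with sum $1$ such that $\tau(x)\approx\sum_ig_i(\tau)\tau_i(x)$, uniformly for $\tau\in T(A)$ and $x\in\cF$ \cite{LL}. Choose almost multiplicative c.p.c.\ maps $\phi_i:A\to M_{r(i)}$ with ${\rm tr}\circ\phi_i\approx\tau_i$ on $\cF$.

Identify $\Delta=T(M_2(A))$ with $T(A)$. By density of the range of $\rho_C$, \eqref{pos} and cancellation, $C$ contains mutually orthogonal copies of the $M_{r(i)}$ whose units have traces uniformly close to $g_i/2$. Then $\bigoplus_i\phi_i:A\to C$ is almost multiplicative and almost preserves all traces in $\Delta$ on $\cF$. A sequence of such maps induces a homomorphism satisfying \eqref{sig}, which is nuclear by \ref{Nult}.
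\end{proof}

\section{A non-exact example}

Let $\cR$ be the hyperfinite II$_1$ factor. Ozawa \cite{Oz} proved that $\cR$ is not quasidiagonal, by using a Kazhdan projection to find a proper isometry in its tensor product with an MF algebra. We modify his construction to get a properly infinite projection. That obstruction survives tensoring with the $KK$-contractible algebra $\cW$, which enforces the UCT.

\begin{lem}[cf.\ \cite{Oz}]\label{Linf}
There is an algebra $\cQ=\prod_nM_{N(n)}/\bigoplus_nM_{N(n)}$ such that $\cR\otimes\cQ$ contains a nonzero properly infinite projection.
\end{lem}

\begin{proof}
The group $\Gamma=SL_3(\Z)$ acts transitively on the projective plane $X_j$ over $\Z/2^j\Z$, which has $7\cdot4^{j-1}$ points. Let $X_0$ be a point. Each orbit of the stabilizer of $[1:0:0]$ contains one of the points $[1:2^i:0]$, $0\le i\le j$. So the commutant of $\Gamma$ on $\ell^2(X_j)$ has dimension at most $j+1$. Therefore the subrepresentations $\ell^2(X_i)\ominus\ell^2(X_{i-1})$ are irreducible. This gives irreducible representations $\pi_k$ by real orthogonal matrices of size $d_k=21\cdot4^k$, $k\ge0$.

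The representation $\pi_k\otimes\pi_l$ has nonzero invariant vectors only if $k=l$. They are then the multiples of $\Omega_k=d_k^{-1/2}\sum_i\xi_i\otimes\xi_i$, where $(\xi_i)$ is the standard basis. If $\iota_1,\dots,\iota_4:\C^{d_k}\to\C^{d_{k+1}}$ are the four block inclusions, then
\begin{equation}\label{Om}
\Omega_{k+1}=\tfrac12\sum_{i=1}^4(\iota_i\otimes\iota_i)\Omega_k .
\end{equation}

Choose orthogonal projections $z_k\in\cR$ of trace $2^{-k-1}$, and unital copies of $M_{d_k}$ in $z_k\cR z_k$ with minimal projections $e_k$. Then $L^2(\cR)=\bigoplus_k\C^{d_k}\otimes H_k$, where $H_k=e_kL^2(\cR)$. The trace of $e_k$ is eight times that of $e_{k+1}$. So there are partial isometries $t_{k,r}\in e_{k+1}\cR e_k$, $1\le r\le8$, with $\sum_rt_{k,r}^*t_{k,r}=e_k$. Define elements of $\cR$ by the strongly convergent sums
\[
\pi(g)=\sum_k\pi_k(g)\otimes1_{H_k},\qquad x_{i,r}=\sum_k\iota_i\otimes t_{k,r}.
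\]

Put $K_k=\C^{16^k}$. Choose isometries $s_{k,r,m}:K_k\to K_{k+1}$, for $1\le r\le8$ and $m=1,2$, with mutually orthogonal ranges. Let $M_{N(n)}$ be the algebra of operators on $\bigoplus_{k\le n}\C^{d_k}\otimes K_k$. Define elements of $\cQ$ by
\[
\pi'(g)=\Big(\sum_{k\le n}\pi_k(g)\otimes1_{K_k}\Big)_n,\qquad y_{i,r,m}=\Big(\sum_{k<n}\iota_i\otimes s_{k,r,m}\Big)_n .
\]
Since $\Gamma$ has property (T), $C^*(\Gamma)$ contains the Kazhdan projection. Let $P\in\cR\otimes\cQ$ be its image under $\pi\otimes\pi'$. Then $P$ commutes with $z_k\otimes1$, and $P_k=P(z_k\otimes1)$ lies in $M_{d_k}\otimes\cQ$. So $P_k$ can be computed coordinatewise. For $n\ge k$, its $n$th coordinate is the projection onto $\Omega_k\otimes H_k\otimes K_k$. In particular $P\ne0$.

Put $T_m=\frac12\sum_{i,r}x_{i,r}\otimes y_{i,r,m}$. In every coordinate $n>k$, \eqref{Om} gives
\[
T_m(\Omega_k\otimes\xi\otimes\eta)=\Omega_{k+1}\otimes\sum_rt_{k,r}\xi\otimes s_{k,r,m}\eta .
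\]
Hence $P_{k+1}T_mP_k=T_mP_k$ and $P_kT_l^*T_mP_k=\dt_{lm}P_k$ in the algebraic tensor product of $\cR$ and $\cQ$. Note that $T_l^*T_m$ commutes with $z_k\otimes1$. So the identities
\[
PT_mP=T_mP,\qquad PT_l^*T_mP=\dt_{lm}P
\]
hold after right multiplication by each $z_k\otimes1$. Since $\sum_kz_k=1$ strongly and the tensor product is spatial, they hold in $\cR\otimes\cQ$. Thus $T_1P$ and $T_2P$ are isometries of $P(\cR\otimes\cQ)P$ with orthogonal ranges.
\end{proof}

\begin{thm}\label{Tex}
There is a separable simple stably projectionless $\cZ$-stable \CA\ $A$, with continuous scale, stable rank one and strict comparison, such that
\begin{enumerate}
\item $A$ is $KK$-contractible, and so satisfies the UCT;
\item $A$ has a unique normalized $2$-quasitrace $\tau$, which is a trace with $\pi_\tau(A)''\cong\cR$;
\item $A$ is not quasidiagonal.
\end{enumerate}
In particular, $\tau$ is amenable, but neither $A$ nor any $A\otimes U$ belongs to $\cD$.
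\end{thm}

\begin{proof}
Choose a separable unital \SCA\ $A_0\subset\cR$ containing $\pi(\Gamma)$, the $x_{i,r}$ and unital copies of all matrix algebras. By the usual closure argument (II.8.5 of \cite{Bl}), we may arrange that $A_0$ is weakly dense, simple and of real rank zero, and that the trace determines the order of its projections. Every normalized $2$-quasitrace of $A_0$ then agrees with the trace on projections, and hence everywhere. Put $A=A_0\otimes\cW$. It is simple, $\cZ$-stable and $KK$-contractible, because $\cW$ is. It has a unique tracial state $\tau$, and $\pi_\tau(A)''\cong\cR$.

As $\cW$ is algebraically simple, so is $A$, and its densely finite $2$-quasitraces are bounded. The algebra $\cW$ is the closure of an increasing union of blocks $D\in\cC$. So, for (2), it suffices to show that normalized $2$-quasitraces of each $A_0\otimes\tilde D$ are linear. By the Krein--Milman theorem (see \cite{BH}), we need only consider an extremal one, $t$. For a central positive contraction $z$, $t$ is the sum of the $2$-quasitraces $t(z\,\cdot)$ and $t((1-z)\,\cdot)$. Hence $t(z\,\cdot)=t(z)t$. It follows that $t$ factors through $A_0\otimes F$, where $F$ is the fibre of $\tilde D$ at a character of its centre. Since $F$ is finite dimensional, $t$ is linear.

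By \cite{Ror}, $A$ has strict comparison with respect to $\tau$, and hence continuous scale. It is stably projectionless since $K_0(A)=0$ and $\tau$ is faithful. It has stable rank one by \cite{FLL}.

By the proof of Lemma \ref{Linf}, $A_0\otimes\cQ$ contains a copy of $\mathcal O_\infty$. So $A\otimes\cQ$ contains the purely infinite simple algebra $\mathcal O_\infty\otimes\cW$, and therefore an infinite projection. Suppose that $A$ were quasidiagonal. In a suitable faithful representation, choose finite rank projections increasing to $1$ and asymptotically commuting with $A$. Compression by them embeds $A\otimes\cQ$ in an algebra $\prod_nM_{r(n)}(\cQ)/\bigoplus_nM_{r(n)}(\cQ)$. That algebra is finite, since $\cQ$ is stably finite. This contradiction proves (3).

If $A$ or $A\otimes U$ were in $\cD$, it would be a simple \CA\ with a quasidiagonal trace, by Proposition \ref{Pnec}. It would then be quasidiagonal, contrary to (3).
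\end{proof}

\end{document}
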